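\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\length}{length}

\title[Non-robustness of intermingled basins]{Non-robustness of intermingled basins on arbitrary closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For dynamically coherent partially hyperbolic diffeomorphisms of the 3-torus with compact center leaves, Ures and V\'asquez showed that intermingled basins of hyperbolic physical measures force the existence of tori tangent to the strong bundles. We extend this rigidity to every dimension and to every one-dimensional center foliation with bounded expansion, with no assumption on Lyapunov exponents. Without the bound, rigidity fails. By a different method we prove that intermingled hyperbolic physical measures are nevertheless $C^r$-meagre, $2\le r\le\infty$, among all partially hyperbolic diffeomorphisms preserving an orientation of a one-dimensional center bundle, dynamically coherent or not.
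\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A physical measure describes the statistics of a set of orbits of positive volume, its basin. For uniformly hyperbolic systems each basin agrees with an open set up to volume zero, so an approximate knowledge of a typical initial condition determines the statistics of its orbit. Kan \cite{Kan} found systems for which this fails badly. We say that two distinct physical measures have \emph{intermingled basins} if there is a nonempty open set $U$ such that every nonempty open subset of $U$ meets both basins in positive volume. Kan's examples have this property, and they keep it under perturbation because the measures sit on the boundary of the manifold.

On closed manifolds the phenomenon appears to be fragile. Ures and V\'asquez \cite{UV} considered a dynamically coherent partially hyperbolic $C^2$ diffeomorphism of $\T^3$ with compact center leaves, and a physical measure $\mu$ with negative center exponent and basin $\B(\mu)$. They proved that any compact invariant $u$-saturated set in $\overline{\B(\mu)}\setminus\supp\mu$ contains tori tangent to the sum of the strong bundles. This is incompatible with accessibility, so it is not robust. Xiao and Zheng \cite{XZ} carried the argument over to perturbations of time-one maps of transitive Anosov flows. They left open the cases of zero center exponent and of intersecting supports. Okunev \cite{Ok} proved that the Milnor attractor of a generic partially hyperbolic skew product with orientation preserving circle fibers is Lyapunov stable.

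For a general one-dimensional center, Crovisier and Potrie \cite{CP} have recently described the minimal $u$-saturated sets of a $C^1$-open and dense set of diffeomorphisms. One can deduce from their description that, in that set, measures with disjoint supports do not have intermingled basins. Their perturbations are small only in the $C^1$ topology, and they ask for $C^r$ versions of their results. In particular, their work does not exclude a $C^r$-open set of diffeomorphisms with intermingled basins for $r\ge2$. That is the problem studied here.

Throughout, $M$ is a closed connected manifold, and $\PH^r(M)$ is the space of partially hyperbolic $C^r$ diffeomorphisms with splitting
$$TM=E^{ss}\oplus E^c\oplus E^{uu},\qquad \dim E^c=1 .$$
Precise definitions are in Section~\ref{sec:prelim}. A \emph{$u$-lamination} is a nonempty compact invariant union of strong unstable leaves. We say that $f$ has \emph{bounded center} if it is dynamically coherent and there is $L>0$ such that $\length f^n(\gamma)\le L$ for all $n\ge0$ and all arcs $\gamma$ of length at most $1$ in a center leaf. For a compact invariant set $A$ we put
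$$\V(A)=\{x\in M:\ \omega(x)\cap A\neq\emptyset\}.$$
Note that $\B(\mu)\subseteq\V(\supp\mu)$ for every invariant measure $\mu$. Our first result is purely topological.

\begin{maintheorem}\label{thm:A}
Let $f\in\PH^1(M)$ have bounded center, and let $K$ and $A$ be $u$-laminations with $K\subseteq\overline{\V(A)}\setminus A$. Then:
\begin{enumerate}
\item There is $\delta>0$ such that $W^{ss}_\loc(x)\cap W^{uu}_\loc(y)\ne\emptyset$ for all $x,y\in K$ with $d(x,y)<\delta$.
\item $K$ contains periodic points $p\neq q$ with $W^{ss}(p)\cap W^{uu}(q)\neq\emptyset$.
\item If every $u$-lamination meets every center-unstable leaf, then $K$ is a finite disjoint union of closed $C^1$ hypersurfaces tangent to $E^{ss}\oplus E^{uu}$, and $f$ is not accessible.
\end{enumerate}
\end{maintheorem}

With $A=\supp\mu$ this contains the main theorem of \cite{UV}; see Section~\ref{ssec:bounded}. Even on $\T^3$ it says more: the center exponent of $\mu$ is irrelevant, and all of $K$ consists of tori.

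\begin{maincor}\label{cor:B}
Let $2\le r\le\infty$. The diffeomorphisms with bounded center that have two physical measures, hyperbolic or not, with disjoint supports and intermingled basins form a meagre subset of $\PH^r(M)$. Those which also satisfy the hypothesis of Theorem~\ref{thm:A}(3) form a nowhere dense subset.
\end{maincor}

Theorem~\ref{thm:A} is false without the bound on the center (Section~\ref{ssec:unbounded}), so the general case needs another mechanism. Our second result provides one, and it assumes nothing about $f$ away from the support of the measure. We call a compact invariant set \emph{oriented partially hyperbolic} if it is partially hyperbolic with one-dimensional center and $Df$ preserves a continuous orientation of $E^c$ over it.

\begin{maintheorem}\label{thm:C}
Let $2\le r\le\infty$. There is a residual set $\mathcal R\subseteq\Diff^r(M)$ with the following property. Let $f\in\mathcal R$ and let $\nu$ be a hyperbolic SRB measure whose support is oriented partially hyperbolic. Then $\supp\nu$ is a quasi-attractor. Moreover, if a physical measure $\mu$ is a hyperbolic SRB measure, or if $\supp\mu\not\subseteq\supp\nu$, then $\mu$ and $\nu$ do not have intermingled basins.
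\end{maintheorem}

Let $\PH^r_+(M)\subseteq\PH^r(M)$ be the open set of diffeomorphisms that preserve an orientation of $E^c$.

\begin{maincor}\label{cor:D}
For every closed manifold $M$ and every $2\le r\le\infty$, the diffeomorphisms having two hyperbolic physical measures with intermingled basins form a meagre subset of $\PH^r_+(M)$.
\end{maincor}

Here no center foliation is assumed to exist, and the supports may intersect. We do not treat centers that are neither bounded nor oriented, nor pairs of non-hyperbolic measures when the center is unbounded.

The proof of Theorem~\ref{thm:A} starts from the idea in \cite{UV} of trapping a point of the basin between two local $su$-hypersurfaces. We then count alternations of two laminations along a center arc, in the spirit of Guelman and Martinchich \cite{GM}. For Theorem~\ref{thm:C} we compose $f$ with a flow transverse to $E^{ss}\oplus E^{uu}$. This perturbation comes from the $C^r$ closing lemma of Gan and Shi \cite{GS} (see also \cite{Ok}), and Shi and Wang \cite{SW} used it to connect pseudo-orbits of dynamically coherent diffeomorphisms. Our contribution is a continuation argument that controls only the two ends of an orbit. It needs no center foliation, works near a compact invariant set, and yields an orbit on the unstable manifold of a prescribed periodic point. The passage from such a statement to quasi-attractors is standard in $C^1$ dynamics \cite{BC,CP}.

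Section~\ref{sec:prelim} collects the background and Section~\ref{sec:examples} discusses the hypotheses through examples. Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in Section~\ref{sec:A}. Theorem~\ref{thm:C} and Corollary~\ref{cor:D} are proved in Section~\ref{sec:C}, which is independent of Section~\ref{sec:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial hyperbolicity}\label{ssec:ph}
A compact invariant set $K$ is \emph{partially hyperbolic} if there is a continuous invariant splitting $T_KM=E^{ss}\oplus E^c\oplus E^{uu}$ into nontrivial bundles such that, for some Riemannian metric and all unit vectors $v^\sigma\in E^\sigma_x$, $x\in K$,
$$\|Df v^{ss}\|<\min\{1,\|Df v^c\|\}\le\max\{1,\|Df v^c\|\}<\|Df v^{uu}\|.$$
We always use such a metric, and always have $\dim E^c=1$. The diffeomorphism is partially hyperbolic if this holds with $K=M$. Each point of $K$ has strong manifolds $W^{ss}(x)$ and $W^{uu}(x)$, which vary continuously \cite{HPS}. A set is \emph{$s$-saturated} (\emph{$u$-saturated}) if it is a union of strong stable (unstable) leaves, and $W^{ss}(Z)$ is the union of the strong stable leaves through $Z$. A diffeomorphism is \emph{accessible} if no nonempty proper subset of $M$ is both $s$- and $u$-saturated. The accessible diffeomorphisms contain an open and dense subset of $\PH^r(M)$ \cite{BHHTU}.

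We say that $f\in\PH^1(M)$ is \emph{dynamically coherent} if there are invariant foliations $W^{cs}$ and $W^{cu}$ tangent to $E^{ss}\oplus E^c$ and $E^c\oplus E^{uu}$. Their intersection is the center foliation $W^c$. The leaves of $W^{cs}$ are subfoliated by $W^{ss}$ and $W^c$, and those of $W^{cu}$ by $W^{uu}$ and $W^c$. A \emph{center arc} is an arc in a leaf of $W^c$, parametrized by length.

We write $W^\sigma_\e(x)$ for the open ball of radius $\e$ in the leaf, and $W^\sigma_\loc(x)$ when the radius is a fixed small constant. By transversality, each of
$$W^{uu}_\loc(y)\cap W^{cs}_\loc(x),\qquad W^{cu}_\loc(y)\cap W^{ss}_\loc(x),\qquad W^{ss}_\loc(y)\cap W^c_\loc(x)$$
is a single point when $x$ and $y$ are close (for the third, close within one center-stable leaf). These points depend continuously on $(x,y)$, and their leafwise distances to $x$ and $y$ are $O(d(x,y))$.

A \emph{$\delta$-pseudo-orbit} is a sequence with $d(f(x_{j-1}),x_j)\le\delta$. A compact invariant set $K$ is \emph{chain stable} if, for every neighbourhood $V$ of $K$, there is $\delta>0$ such that the $\delta$-pseudo-orbits starting in $K$ stay in $V$. It is a \emph{quasi-attractor} if it is also chain transitive.

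\subsection{Physical measures, SRB measures, Lyapunov exponents}\label{ssec:measures}
The \emph{basin} $\B(\mu)$ of an invariant probability $\mu$ is the set of $x$ such that $\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}\to\mu$. For such $x$ we have $\supp\mu\subseteq\omega(x)$. The measure is \emph{physical} if $\B(\mu)$ has positive volume. It is \emph{hyperbolic} if it is ergodic and has no zero Lyapunov exponent. It is an \emph{SRB measure} if it has a positive exponent and its conditional measures on Pesin unstable manifolds $W^u(x)$ are absolutely continuous. On a partially hyperbolic set, the center exponent of an ergodic measure is $\lambda^c(\mu)=\int\log\|Df|E^c\|\,d\mu$.

We use the following facts about a $C^2$ diffeomorphism $f$.

\begin{enumerate}
\item[(F1)] If $\nu$ is a hyperbolic SRB measure, its conditional densities are positive \cite{LY}. Hence, for $\nu$-almost every $x$, we have $W^u(x)\subseteq\supp\nu$, and Lebesgue almost every point of $W^u(x)$ lies in $\B(\nu)$.
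\item[(F2)] If $\nu$ is hyperbolic, there is a hyperbolic periodic orbit $\Or(p)$ such that, for $\nu$-almost every $x$, $W^u(x)$ has a transverse intersection with $W^s(\Or(p))$ and $W^s(x)$ has one with $W^u(\Or(p))$ \cite{Katok,HHTU}.
\item[(F3)] The holonomies along the local stable manifolds of a Pesin block, and along the strong stable manifolds of a partially hyperbolic set, are absolutely continuous \cite{PS,BDV}.
\item[(F4)] If $f\in\PH^2(M)$, every physical measure has absolutely continuous conditional measures on strong unstable leaves, and its support is a $u$-lamination \cite[Section 11.2]{BDV}.
\item[(F5)] If $f\in\PH^2(M)$, every hyperbolic physical measure $\mu$ is an SRB measure.
\end{enumerate}

When $\lambda^c(\mu)<0$, (F5) follows from (F4). When $\lambda^c(\mu)>0$, we use the inequality $h_\mu(f)\ge\int\log|\det Df|F|\,d\mu$, valid for every physical measure and every dominated splitting $TM=E\oplus F$ \cite{CCE}. With $F=E^c\oplus E^{uu}$ and Ruelle's inequality it gives Pesin's entropy formula, which characterizes SRB measures \cite{LY}.

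\section{Examples}\label{sec:examples}

\subsection{Bounded center}\label{ssec:bounded}
A dynamically coherent diffeomorphism whose center leaves are circles of bounded length has bounded center. This covers the setting of \cite{UV}. There $f$ is leaf conjugate to its linear part (see \cite{HP} and \cite[Section 4]{UV}). So the center leaves are the fibers of a circle bundle over $\T^2$, and the map induced on the base is conjugate to a hyperbolic automorphism. The projection of a $u$-lamination is compact, invariant and contains an unstable segment, so it is all of $\T^2$. Thus the hypothesis of Theorem~\ref{thm:A}(3) holds. Each component of $K$ is then a closed surface on which an iterate of $f$ is Anosov, hence a torus.

A second class is formed by the discretized Anosov flows, which move each point a positive and continuously varying time along a topological Anosov flow tangent to $E^c$. They include the perturbations of time-one maps of Anosov flows, and they are dynamically coherent \cite{Mar}. The center segments $[x,f(x)]$ have length bounded above and below and are permuted by $f$, so the center is bounded. The union of these segments over a $u$-lamination is a compact union of center-unstable leaves. If the flow is transitive this union is $M$, and the hypothesis of Theorem~\ref{thm:A}(3) holds again. So Corollary~\ref{cor:B} removes the hyperbolicity assumption from \cite{XZ}.

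\subsection{Unbounded center}\label{ssec:unbounded}
Let $g$ be the inverse of Smale's DA diffeomorphism of $\T^2$. It has a sink $q$ with dense basin and a nontrivial hyperbolic repeller. We choose it with a dominated splitting $E^s_g\oplus E^c_g$, where $E^s_g$ is uniformly contracted and $E^c_g$ is tangent to a linear foliation. If $H$ is a sufficiently strong hyperbolic automorphism of $\T^2$, then $f=H\times g$ is partially hyperbolic and dynamically coherent on $\T^4$, with center $E^c_g$. The measure $\mu=\mathrm{Leb}\times\delta_q$ is physical, has negative center exponent and has dense basin.

Let $Y$ be an infinite minimal subset of the repeller. Then $K=\T^2\times Y$ is a $u$-lamination in $\overline{\B(\mu)}\setminus\supp\mu$, and it has no periodic point. So the bound on the center cannot be dropped from Theorem~\ref{thm:A}.

\subsection{Kan-like examples}
Bonatti and Potrie \cite{BP} constructed diffeomorphisms of $\T^3$ with arbitrarily many intermingled basins. These have only a splitting $E^{cs}\oplus E^{uu}$, and do not belong to $\PH^1(\T^3)$. The supports of their measures, however, are oriented partially hyperbolic. The local hypothesis of Theorem~\ref{thm:C} is designed to include this situation.

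\section{Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}}\label{sec:A}

Let $f$, $K$ and $A$ be as in Theorem~\ref{thm:A}, and put $S=W^{ss}(K)$. The set $\V(A)$ is $s$-saturated, hence so is its closure. Therefore
\begin{equation}\label{eq:S}
S\subseteq\overline{\V(A)}.
\end{equation}
We first show that $S$ meets center arcs in boundedly many points.

\begin{lemma}\label{l:persist}
Let $Z$ be a $u$-lamination and $x\in W^{ss}(Z)$. There is a continuous map $\pi$, defined near $x$, with $\pi(x)=x$ and $\pi(y)\in W^c_\loc(y)\cap W^{ss}(Z)$. If $x\in W^{ss}_\e(Z)$ with $\e$ small, then $\pi$ can be chosen with values in $W^{ss}_\e(Z)$.
\end{lemma}

\begin{proof}
Suppose $x\in W^{ss}_\e(a)$ with $a\in Z$. For $y$ near $x$ the point $a(y)=W^{uu}_\loc(a)\cap W^{cs}_\loc(y)$ lies in $Z$, and we set $\pi(y)=W^{ss}_\loc(a(y))\cap W^c_\loc(y)$. In general, apply this at $f^n(x)$ for a large $n$ and conjugate by $f^n$.
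\end{proof}

Thus an intersection of $W^{ss}(Z)$ with the interior of a center arc persists, at a nearby parameter, on all nearby center arcs.

\begin{lemma}\label{l:cross}
If a center arc $\gamma$ has both endpoints in $S$ and contains a point $y\in\V(A)$, then its interior meets $W^{ss}(A)$.
\end{lemma}

\begin{proof}
Choose $n_j\to\infty$ with $f^{n_j}(y)\to a\in A$. The endpoints of $f^{n_j}(\gamma)$ approach $K$. So for large $j$ this arc extends a length at least $d(K,A)/2$ on each side of $f^{n_j}(y)$. By Lemma~\ref{l:persist} at $a$, its interior meets the invariant set $W^{ss}(A)$.
\end{proof}

\begin{prop}\label{p:finite}
The number of points of $S$ in a center arc of length $1$ is uniformly bounded.
\end{prop}

\begin{proof}
Suppose there are a center arc $\gamma\colon[0,1]\to M$ and parameters $0<t_0<\dots<t_{2m}<1$ with $\gamma(t_i)\in S$. We claim that, for each $0\le k\le m$, they can be chosen so that in addition
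\begin{equation}\label{eq:alt}
\gamma\big((t_{2i-2},t_{2i})\big)\cap W^{ss}(A)\neq\emptyset\qquad\text{for }1\le i\le k.
\end{equation}
For $k=0$ there is nothing to prove. Assume the claim for $k-1$. By \eqref{eq:S} there are points $y\in\V(A)$ arbitrarily close to $\gamma(t_{2k-1})$. Let $\gamma'$ be the center arc close to $\gamma$ with $\gamma'(t_{2k-1})=y$. By Lemma~\ref{l:persist}, $\gamma'$ meets $S$ at parameters $t_i'$ close to $t_i$, and the $k-1$ intersections in \eqref{eq:alt} persist. Since $t'_{2k-2}<t_{2k-1}<t'_{2k}$, Lemma~\ref{l:cross} applies to $\gamma'|[t'_{2k-2},t'_{2k}]$ and gives the $k$-th intersection. This proves the claim.

For $k=m$ we obtain $m$ subarcs of $\gamma$ with disjoint interiors, each containing a point asymptotic to $K$ and a point asymptotic to $A$. Hence
$$m\,d(K,A)\le\liminf_{n\to\infty}\length f^n(\gamma)\le L,$$
which bounds $m$.
\end{proof}

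For nearby points $x,y\in K$ we will use the points
\begin{equation}\label{eq:proj}
y'=W^{uu}_\loc(y)\cap W^{cs}_\loc(x)\in K,\qquad y''=W^{ss}_\loc(y')\cap W^c_\loc(x)\in S .
\end{equation}
If $y''=x$, then $y'\in W^{ss}_\loc(x)\cap W^{uu}_\loc(y)$. Proposition~\ref{p:finite} shows that $y''=x$ for all $y\in K$ in some neighbourhood of $x$. What remains for item (1) is to make the size of this neighbourhood independent of $x$.

\begin{lemma}\label{l:h}
There is $h>0$ such that no center arc with length in $(0,h]$ has both endpoints in $K$.
\end{lemma}

\begin{proof}
Otherwise there are such arcs shrinking to a point $x\in K$, with endpoints $y_j\ne z_j$. For large $j$, the points $y_j'$ and $z_j'$ given by \eqref{eq:proj} lie in $W^{ss}_\loc(x)$. They also lie in $W^{cu}_\loc(y_j)$, so they coincide. Then $y_j$ and $z_j$ belong to the same local strong unstable leaf and to the same local center leaf. Hence $y_j=z_j$, a contradiction.
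\end{proof}

By compactness, for each $\rho\in(0,h)$ there is $\e(\rho)>0$ such that no center arc with length in $[\rho,h]$ has both endpoints within $\e(\rho)$ of $K$. Let $b=\max\|Df\|>1$, and fix $\e\le\e(h/b)$ small enough for Lemma~\ref{l:persist}. A \emph{bridge} is a center arc with length in $(0,h/b)$ having one endpoint in $K$, called its \emph{foot}, and the other in $W^{ss}_\e(K)$.

\begin{lemma}\label{l:bridge}
There are no bridges.
\end{lemma}

\begin{proof}
The image of a bridge has length less than $h$, and its endpoints lie in $K$ and in $W^{ss}_\e(K)$. By the choice of $\e$ its length is less than $h/b$, so it is a bridge. The endpoints of the $n$-th image approach $K$ uniformly. By the definition of $\e(\rho)$, the length of the $n$-th image therefore tends to zero, uniformly over all bridges.

Suppose that $x$ is the foot of a bridge. By Lemma~\ref{l:persist} at the other endpoint, every point of some disc $D=W^{uu}_\kappa(x)$ is the foot of a bridge. Take $z\in\omega(x)$. The inner radius of $f^n(D)$ about $f^n(x)$ tends to infinity. So every point of $W^{uu}(z)$ is a limit of feet of bridges whose lengths tend to zero.

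Fix a small $\ell>0$. By Proposition~\ref{p:finite} we can choose $w\in W^{uu}(z)\subseteq K$ so that
$$k=\#\big(S\cap W^c_\ell(w)\big)$$
is maximal. Let $z_j\to w$ be feet of bridges whose lengths tend to zero. For large $j$ the arc $W^c_\ell(z_j)$ contains $k+1$ distinct points of $S$. Two of them are the endpoints of the bridge, and converge to $w$. The other $k-1$ are given by Lemma~\ref{l:persist}, and converge to the points of $S\cap W^c_\ell(w)$ different from $w$.

Now let $w_j=W^{uu}_\loc(w)\cap W^{cs}_\loc(z_j)$, so that $w_j\to w$. The strong stable holonomy from $W^c_\ell(z_j)$ to $W^c_\loc(w_j)$ is injective, preserves $S$, and moves points by distances tending to zero. Hence $W^c_\ell(w_j)$ contains $k+1$ points of $S$ for large $j$. As $w_j\in W^{uu}(z)$, this contradicts the choice of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) There is $\delta>0$ such that, for $x,y\in K$ with $d(x,y)<\delta$, the point $y''$ in \eqref{eq:proj} lies in $W^{ss}_\e(K)\cap W^c_{h/b}(x)$. By Lemma~\ref{l:bridge}, $y''=x$. So we may define
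$$[x,y]=W^{ss}_\loc(x)\cap W^{uu}_\loc(y)\in K .$$

(2) This bracket is continuous and gives $K$ a local product structure. The local stable and unstable sets lie in strong leaves, so they are uniformly contracted by $f$ and $f^{-1}$ respectively. That is, $(K,f)$ is a Smale space. In a Smale space the periodic points are dense in the nonwandering set \cite[Chapter 7]{Ru}. Since $K$ contains a strong unstable disc, $f|K$ has positive topological entropy, so its nonwandering set is infinite. Thus $K$ has infinitely many periodic points. Two of them are less than $\delta$ apart, and (1) applies.

(3) Let $K_0$ be the invariant set of those $x\in K$ such that $W^{ss}_\kappa(x)\subseteq K$ for some $\kappa>0$. Take such $x$ and $\kappa<\delta/2$, and let $y\in K$ with $d(x,y)<\delta/2$. The map $z\mapsto[y,z]$ from $W^{ss}_\kappa(x)$ to $W^{ss}(y)$ is continuous and injective, with values in $K$. By invariance of domain its image is open in $W^{ss}(y)$, so it is contained in $K_0$. The image contains $y$ whenever $[x,y]\in W^{ss}_\kappa(x)$. This happens for all $y\in K$ close enough to $x$, and for all $y\in W^{uu}_{\delta/2}(x)$. Hence $K_0$ is open in $K$ and $u$-saturated.

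Suppose that $K'=K\setminus K_0$ is nonempty, so that it is a $u$-lamination. For $x\in K'$ the set $P_x=K'\cap W^{ss}_\loc(x)$ is closed in $W^{ss}_\loc(x)$, and it has empty interior there because it misses $K_0$. Each $y\in K'$ with $d(x,y)<\delta$ lies on the center-unstable leaf of $[x,y]\in P_x$. So the union of the center-unstable leaves meeting $K'$ is the saturation of finitely many sets $P_x$. The saturation of a nowhere dense subset of a transversal is meagre, since in each foliation box it is described by countably many holonomy maps. Therefore some center-unstable leaf misses $K'$, contrary to the hypothesis.

We conclude that $K=K_0$. Thus $K$ meets each strong stable leaf in an open and closed set, and is $s$-saturated. As $K\neq M$, the diffeomorphism is not accessible. The bracket identifies a neighbourhood of $x$ in $K$ with a neighbourhood of $(x,x)$ in $W^{uu}(x)\times W^{ss}(x)$, so $K$ is a compact topological hypersurface.

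Finally, two points $y,z\in K$ near $x$ are joined through $[y,z]$ by a path of length $O(d(y,z))$ tangent to $E^{ss}\oplus E^{uu}$. In a chart, the angle between the chord $z-y$ and the hyperplane $E^{ss}_x\oplus E^{uu}_x$ therefore tends to zero as $y,z\to x$. So the projection onto this hyperplane is injective on $K$ near $x$, and open by invariance of domain. Thus $K$ is locally a graph. The same estimate at each of its points shows that the graph is differentiable with tangent space $E^{ss}\oplus E^{uu}$. This bundle is continuous, so $K$ is $C^1$.
\end{proof}

For Corollary~\ref{cor:B} we need a familiar variant of the Kupka--Smale theorem.

\begin{lemma}\label{l:KS}
The diffeomorphisms having periodic points $p\ne q$ with $W^{ss}(p)\cap W^{uu}(q)\ne\emptyset$ form a meagre subset of $\PH^r(M)$.
\end{lemma}

\begin{proof}
By the Kupka--Smale theorem we need only consider hyperbolic $p$ and $q$. Fix $k\ge1$ and consider the space of all $(f,p,q,x)$ where $p\ne q$ are hyperbolic fixed points of $f^k$ and $x\in W^{ss}_k(p)\cap W^{uu}_k(q)$. This space is second countable. So it suffices to show that each of its elements has a neighbourhood whose projection to $\PH^r(M)$ is nowhere dense.

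The point $x$ is not periodic, and its orbit accumulates only on $\Or(p)\cup\Or(q)$. Hence there are a coordinate ball $B$ about $x$ and, for $g$ near $f$, continuously varying compact discs $D^s_g\subseteq W^{ss}(p_g)$ and $D^u_g\subseteq W^{uu}(q_g)$ in $\frac12B$, centered at $x$ when $g=f$, with the following property: $B$ misses the two periodic orbits and all the sets $g^n(D^s_g)$ and $g^{-n}(D^u_g)$, $n\ge1$.

Let $\psi$ be a diffeomorphism $C^r$ close to the identity, supported in $B$, and equal on $\frac12B$ to the translation by a small vector $v$. For $\psi\circ g$, the corresponding pieces of the strong manifolds are $D^s_g$ and $D^u_g+v$. They are disjoint unless $v\in D^s_g-D^u_g$, which is a null set because $\dim E^{ss}+\dim E^{uu}<\dim M$. So the closed set of $g$ for which the discs of half the radius intersect has empty interior.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
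Let $\mu$ and $\nu$ be the two measures. By (F4), $A=\supp\mu$ and $K=\supp\nu$ are disjoint $u$-laminations. Since the basins are intermingled, there is $x\in\B(\nu)\cap\overline{\B(\mu)}$, and then
$$K\subseteq\omega(x)\subseteq\overline{\B(\mu)}\subseteq\overline{\V(A)} .$$
The first assertion follows from Theorem~\ref{thm:A}(2) and Lemma~\ref{l:KS}. The second follows from Theorem~\ref{thm:A}(3) and \cite{BHHTU}.
\end{proof}

\section{Proof of Theorem~\ref{thm:C} and Corollary~\ref{cor:D}}\label{sec:C}

Let $f\in\Diff^r(M)$, $1\le r\le\infty$. Let $K$ be an oriented partially hyperbolic set and $p\in K$ a hyperbolic periodic point. Extend the splitting and the positive unit vector $e$ of $E^c$ continuously to a neighbourhood of $K$. Fix a smooth vector field $X$ on $M$ whose coordinate along $e$ is larger than $1$ on $K$. Let $\phi_\tau$ be its flow, and put
$$f_\tau=\phi_\tau\circ f .$$
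Then $f_\tau\to f$ in the $C^r$ topology as $\tau\to0$. We write $p_\tau$ for the continuation of $p$.

We will remove the jumps of a pseudo-orbit gradually, compensating with the single parameter $\tau$. The next lemma is the infinitesimal form of this procedure. It gives no bound at intermediate times, and none will be needed.

\begin{lemma}\label{l:linear}
There are a neighbourhood $U$ of $K$, a $C^1$ neighbourhood $\mathcal U$ of $f$ and constants $\kappa,C_0>0$ with the following property. Let $N\ge0$ and $m\ge1$. Let $z_{-N},\dots,z_m\in U$ satisfy $z_j=g_j(z_{j-1})$ with $g_j\in\mathcal U$, and $d(z_j,f^j(p))\le\kappa$ for $j\le0$. Given vectors $w_j\in T_{z_j}M$ of norm at most $\eta$, there are $\sigma\in\mathbb R$ and $v_j\in T_{z_j}M$ such that
\begin{equation}\label{eq:linear}
v_j=Dg_j\,v_{j-1}+\sigma X(z_j)+w_j,\qquad -N<j\le m,
\end{equation}
with $|\sigma|\le C_0\eta$, and $\|v_j\|\le C_0\eta$ for $j\le 0$ and for $j=m$. If $N=0$, the point $p$ and the condition involving it can be omitted.
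\end{lemma}

\begin{proof}
Let $F^{uu}_j$ and $F^{cu}_j$ be the subspaces of $T_{z_j}M$ obtained by pushing $E^{uu}$ and $E^c\oplus E^{uu}$ forward from $z_{-N}$. Let $F^{ss}_j$ and $F^{cs}_j$ be obtained by pulling $E^{ss}$ and $E^{ss}\oplus E^c$ back from $z_m$. By domination, each of these four bundles has arbitrarily narrow cone fields over $K$ that are strictly invariant under $Df$ or $Df^{-1}$, as appropriate. Strict invariance persists for nearby maps at nearby points. So, if $U$ and $\mathcal U$ are small, the four subspaces are as close as we wish to the corresponding bundles, uniformly in $j$, $N$ and $m$.

Let $e_j$ be the unit vector of $F^{cs}_j\cap F^{cu}_j$ close to $e(z_j)$. The splittings $F^{ss}_j\oplus\mathbb Re_j\oplus F^{uu}_j$ are preserved by the maps $Dg_j$, and we write $v=v^s+v^ce_j+v^u$ accordingly. For $U$, $\mathcal U$ and $\kappa$ small there are uniform constants $\lambda<1\le B$ such that:
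\begin{enumerate}
\item[(a)] $X$ and the three projections have norm at most $B$;
\item[(b)] $\|Dg_j|F^{ss}_{j-1}\|\le\lambda$ and $\|Dg_j^{-1}|F^{uu}_j\|\le\lambda$;
\item[(c)] $Dg_j\,e_{j-1}=a_je_j$ with $a_j>0$, and $X(z_j)^c\ge1$;
\item[(d)] for $-N\le j\le k\le0$, the product $a_{j+1}\cdots a_k$ is at most $B\lambda^{k-j}$ if the center of $p$ is contracting, and at least $B^{-1}\lambda^{j-k}$ if it is expanding.
\end{enumerate}
Property (c) uses the invariance of the orientation. Property (d) holds because, for $j\le0$, the number $a_j$ is close to the center derivative of $f$ at $f^{j-1}(p)$.

Put $i=-N$ if the center of $p$ is contracting, and $i=0$ otherwise. Let $b_j=a_{j+1}\cdots a_m$, with $b_m=1$, and define
\begin{equation}\label{eq:sigma}
\sigma=-\frac{\sum_{j=i+1}^m b_j\,w_j^c}{\sum_{j=i+1}^m b_j\,X(z_j)^c}.
\end{equation}
The weights $b_j$ are positive. So (a) and (c) give $|\sigma|\le B\eta$, whatever the size of the weights. The components of $u_j=\sigma X(z_j)+w_j$ then have norm at most $2B^3\eta$.

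Equation \eqref{eq:linear} splits into three recursions, which we solve with the conditions
$$v^s_{-N}=0,\qquad v^u_m=0,\qquad v^c_i=0 .$$
By (b), $\|v_j^s\|$ and $\|v_j^u\|$ are at most $2B^3\eta/(1-\lambda)$ for all $j$. By \eqref{eq:sigma}, $v^c_m=\sum_{j=i+1}^m b_ju_j^c=0$. For $j\le0$ we have, in the contracting and expanding cases respectively,
$$v^c_j=\sum_{k=-N+1}^{j}a_{k+1}\cdots a_j\,u^c_k,\qquad v^c_j=-\sum_{k=j+1}^{0}\frac{u^c_k}{a_{j+1}\cdots a_k}.$$
In both cases (d) gives $|v_j^c|\le2B^4\eta/(1-\lambda)$. We may take $C_0=6B^4/(1-\lambda)$. If $N=0$, then $i=0$ and (d) is not used.
\end{proof}

\begin{prop}\label{p:connect}
There is $C>0$ such that the following holds for all small $\rho>0$ and all $\delta>0$ small enough in terms of $\rho$. If a $\delta$-pseudo-orbit $x_0=p,x_1,\dots,x_n$ satisfies $d(x_n,K)\ge2\rho$, then for some $|\tau|\le C\delta$ the unstable manifold of the $f_\tau$-orbit of $p_\tau$ contains a point at distance at least $\rho$ from $K$.
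\end{prop}

\begin{proof}
Fix $N\ge1$ and put $x_j=f^j(p)$ for $-N\le j\le0$. Using a finite atlas and fixed bump functions, choose smooth vector fields $Y_j$, with flows $\psi_j^s$, such that
$$\psi_j^1(f(x_{j-1}))=x_j,\qquad \|Y_j\|_{C^1}\le c\delta,\qquad -N<j\le n,$$
where $c$ depends only on $M$. For $t\in[0,1]$ let
$$g_j^{t,\tau}=\phi_\tau\circ\psi_j^{1-t}\circ f .$$
Thus $g^{0,0}_j(x_{j-1})=x_j$ and $g_j^{1,\tau}=f_\tau$.

Put $C=2cC_0+1$ and $b=\max\|Df\|$. Take $\rho$ so small that $U$ contains the closed $(2b+1)\rho$-neighbourhood of $K$. Take $\delta$ so small that $C\delta\le\min\{\rho,\kappa\}$ and that, for $|\tau|\le C\delta$, we have $\|D\phi_\tau\|\le2$ and each $g_j^{t,\tau}$ lies in $\mathcal U$ and is uniformly $\rho$-close to $f$. These choices do not depend on $N$ or $n$.

A triple $(t,\tau,z)\in[0,1]\times\mathbb R\times M$ determines points $z_{-N}=z$ and $z_j=g_j^{t,\tau}(z_{j-1})$. Call it \emph{admissible} if
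\begin{align}
|\tau|&\le C\delta t,\label{eq:ad1}\\
d(z_j,f^j(p))&\le C\delta t\qquad\text{for }-N\le j\le0,\label{eq:ad2}\\
\max_{1\le j\le n}d(z_j,K)&\ge2\rho-C\delta t.\label{eq:ad3}
\end{align}
The admissible triples form a compact set, which contains $(0,0,x_{-N})$. Choose one with $t$ maximal. We claim that $t=1$.

Suppose that $t<1$. Let $m\ge1$ be the first index with $d(z_m,K)\ge2\rho-C\delta t$. Then $d(z_j,K)\le2\rho$ for all $j<m$, and hence $d(z_m,K)\le(2b+1)\rho$. So $z_{-N},\dots,z_m\in U$. We have $\partial_\tau g_j^{t,\tau}(z_{j-1})=X(z_j)$, and the vectors $w_j=\partial_tg_j^{t,\tau}(z_{j-1})$ have norm at most $2c\delta$. Let $\sigma$ and $v_j$ be given by Lemma~\ref{l:linear}. For small $s>0$ consider the triple
$$\big(t+s,\ \tau+s\sigma,\ \exp_z(sv_{-N})\big),$$
and the points $z_j(s)$ it determines. By the chain rule and \eqref{eq:linear}, $z_j'(0)=v_j$ for $-N\le j\le m$. Hence $|s\sigma|\le(C-1)\delta s$ and
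$$d(z_j(s),z_j)\le(C-1)\delta s+o(s)\qquad\text{for }j\le0\text{ and for }j=m .$$
Each of the bounds \eqref{eq:ad1}--\eqref{eq:ad3} is relaxed by $C\delta s$ when $t$ is replaced by $t+s$. So the new triple is admissible for small $s>0$. This contradicts maximality and proves the claim.

For $t=1$ the points $z_j$ form an orbit segment of $f_\tau$. Now let $N\to\infty$, keeping $x_0,\dots,x_n$ fixed, and let $(\tau,y)$ be a limit point of the resulting pairs $(\tau,z_0)$. Then $|\tau|\le C\delta$,
$$d(f_\tau^j(y),f^j(p))\le C\delta\quad\text{for all }j\le0,\qquad\text{and}\qquad\max_{1\le j\le n}d(f_\tau^j(y),K)\ge\rho .$$
For small $\delta$, the first property and the unstable manifold theorem give $y\in W^u(p_\tau)$. The second then gives the required point.
\end{proof}

The same argument removes dynamical coherence from the orbit connecting lemma of Shi and Wang \cite{SW}. We record this, although it is not used below.

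\begin{prop}\label{p:chain}
Let $f\in\PH^r_+(M)$, and define $f_\tau$ with $K=M$. There is $C>0$ such that, for every small $\delta>0$ and every $\delta$-pseudo-orbit $x_0,\dots,x_n$, there are $|\tau|\le C\delta$ and $z\in M$ with $d(z,x_0)\le C\delta$ and $d(f_\tau^n(z),x_n)\le C\delta$.
\end{prop}

\begin{proof}
Repeat the previous proof with $N=0$ and $m=n$, replacing \eqref{eq:ad2} and \eqref{eq:ad3} by $d(z_0,x_0)\le C\delta t$ and $d(z_n,x_n)\le C\delta t$. An admissible triple with $t=1$ gives the conclusion.
\end{proof}

\begin{prop}\label{p:generic}
There is a residual set $\mathcal R\subseteq\Diff^r(M)$ with the following property. If $f\in\mathcal R$, $p$ is a hyperbolic periodic point, and $K=\overline{W^u(\Or(p))}$ is oriented partially hyperbolic, then $K$ is chain stable.
\end{prop}

\begin{proof}
By second countability, countably many continuations $g\mapsto p_g$, each defined on an open subset of $\Diff^r(M)$, account for all hyperbolic periodic points of all diffeomorphisms. For each of them the map $g\mapsto\overline{W^u(\Or(p_g))}$ is lower semicontinuous in the Hausdorff topology, so its discontinuities form a meagre set. Let $\mathcal R$ be the complement of the union of these meagre sets.

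Suppose that $f\in\mathcal R$ and that $K$ is not chain stable. Then there is $\rho>0$, as small as we like, such that for every $\delta>0$ some $\delta$-pseudo-orbit goes from $K$ to a point at distance at least $2\rho$ from $K$. Every point of $K$ can be reached from $p$ by a $\delta$-pseudo-orbit along the unstable manifold, so we may assume that it starts at $p$. Proposition~\ref{p:connect} gives diffeomorphisms $f_\tau$ arbitrarily $C^r$ close to $f$ for which $W^u(\Or(p_\tau))$ has a point at distance at least $\rho$ from $K$. This contradicts continuity at $f$.
\end{proof}

It remains to pass from periodic points to measures. The next lemma gathers standard consequences of Pesin theory.

\begin{lemma}\label{l:srb}
Let $\nu$ be a hyperbolic SRB measure of a $C^2$ diffeomorphism, whose support is partially hyperbolic with one-dimensional center.
\begin{enumerate}
\item There is a hyperbolic periodic point $p$ with $\supp\nu=\overline{W^u(\Or(p))}$.
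\item If $\lambda^c(\nu)>0$, the basin of $\nu$ is not intermingled with any other basin.
\item If $\lambda^c(\nu)<0$, and $\mu$ is a hyperbolic SRB measure with $\supp\mu\subseteq\supp\nu$ and $\lambda^c(\mu)<0$, then $\mu=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $p$ from (F2), and $x\in\B(\nu)$ satisfying (F1) and (F2). By the inclination lemma, the iterates of $W^u(x)\subseteq\supp\nu$ accumulate on all of $W^u(\Or(p))$. Conversely, a point of $W^s(x)\cap W^u(\Or(p))$ belongs to $\B(\nu)$, so its orbit accumulates on all of $\supp\nu$.

(2) Let $x$ satisfy (F1). A small disc about $x$ in $W^u(x)$ lies in $\supp\nu$, and is transverse to $E^{ss}$ and of complementary dimension. So the local strong stable manifolds of its points cover an open neighbourhood $V$ of $x$. By (F1) and (F3), almost every point of $V$ is in $\B(\nu)$. Every orbit in $\B(\nu)$ enters $V$. Hence every point of $\B(\nu)$ has a neighbourhood in which all other basins have volume zero.

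(3) For both measures the Pesin unstable manifolds are strong unstable leaves. Since $\mu$ is SRB, some strong unstable disc contains a set $G\subseteq\B(\mu)\cap\supp\mu$ of positive Lebesgue measure that lies in one Pesin block. Let $a\in G$ be a density point of $G$. As $a\in\supp\nu$, there are points $y$ satisfying (F1) for $\nu$ arbitrarily close to $a$. For such $y$, the disc $W^{uu}_\loc(y)$ crosses the local stable manifolds of all points of $G$ near $a$. By (F3) it meets $\B(\mu)$ in a set of positive Lebesgue measure. Thus $\B(\mu)\cap\B(\nu)\neq\emptyset$, and $\mu=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\mathcal R$ be given by Proposition~\ref{p:generic}. By Lemma~\ref{l:srb}(1), the set $K=\supp\nu$ is chain stable. It is transitive because $\nu$ is ergodic, so it is a quasi-attractor.

Suppose that $\mu\neq\nu$ is a physical measure and that the two basins are intermingled. Choose $x\in\B(\nu)\cap\overline{\B(\mu)}$. Let $V$ be a compact neighbourhood of $K$, and let $\delta$ be given by chain stability. For some $n$ we have $d(f^n(x),K)<\delta$, and so $d(f^n(y),K)<\delta$ for some $y\in\B(\mu)$. The forward orbit of $f^n(y)$, preceded by a suitable point of $K$, is a $\delta$-pseudo-orbit. It therefore stays in $V$, which gives $\supp\mu\subseteq V$. Since $V$ is arbitrary, $\supp\mu\subseteq K$.

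In particular $\supp\mu$ is partially hyperbolic. If $\mu$ were a hyperbolic SRB measure, Lemma~\ref{l:srb}(2) would force both $\lambda^c(\mu)$ and $\lambda^c(\nu)$ to be negative. Lemma~\ref{l:srb}(3) would then give $\mu=\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $f\in\mathcal R\cap\PH^r_+(M)$. Every compact invariant set of $f$ is oriented partially hyperbolic, and by (F5) every hyperbolic physical measure is an SRB measure. By Theorem~\ref{thm:C}, no two of these measures have intermingled basins.
\end{proof}

\end{document}
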